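\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\def\d{\mathrm{d}}
\def\E{\mathcal{E}}
\begin{document}
\title{\Large\bf Capillary waves drive the wedge filling transition first order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wedge whose walls show short-range critical wetting is believed to fill continuously, with a mid-point height diverging as $(\Theta-\alpha)^{-1/4}$. This prediction rests on reducing the interface to a line. We analyze the two-dimensional interfacial Hamiltonian without this reduction and prove that the transition is first order when the dimensionless tension $\Sigma$ is large enough. An exact sum rule shows that the capillary waves on the meniscus pull it towards the bottom of the wedge, and we evaluate this force. At the transition the height jumps to infinity from $\ln\Sigma+2\ln\ln\Sigma+\ln(96/\pi)+o(1)$ bulk correlation lengths.
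\end{abstract}

\section*{I. Introduction}

When one mode of a system is much softer than the others, it is customary to keep this mode and to eliminate the rest by minimizing the energy. The entropy of the eliminated modes is then lost. We show that for an interface in a wedge this entropy decides the order of the phase transition.

The substrate has the shape $z=\alpha|x|$ and extends along $y$. The fluid is at bulk coexistence, and $\ell(x,y)$ is the thickness of the adsorbed layer. The wedge fills when the contact angle $\Theta$ drops to $\alpha$. For walls with critical wetting, mean-field theory predicts a continuous transition [1]. Parry, Rasc\'on and Wood [2] described its fluctuations by a Hamiltonian for the mid-point height alone,
\[
H_1=\int\d y\left[\frac{\Sigma\ell}{\Theta}\,\ell'^2+2\Sigma(\Theta-\alpha)\ell\right], \tag{1.1}
\]
which gives $\langle\ell\rangle\sim(\Theta-\alpha)^{-1/4}$. Bednorz and Napi\'orkowski [3] derived Eq.(1.1) by constrained minimization. They supplemented it with the short-distance fluctuations, treated as a Gaussian field on a strip of width $2\ell/\alpha$ with Neumann boundary conditions.

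Later work has kept this framework. Romero-Enrique and Parry [4] specified the path-integral measure, which adds a term $\propto\ell^{-3}$. They found that filling becomes first order when an extra attraction at the wedge bottom exceeds a threshold. Without such an attraction, Ising simulations were found to agree with the continuous scenario [5,6].

Here we treat the full Hamiltonian of Ref.[3], with no extra attraction. We prove that at large tension the height does not diverge, and we find its value. The reason lies in the short-distance fluctuations themselves. A Gaussian field on a Neumann strip of width $d$ has the Casimir free energy $-\pi/24d$ per unit length [7]. For the meniscus this equals $-\pi\alpha/48\ell$, an attraction which is absent from Eq.(1.1) and dominates $\ell^{-3}$.

The strip energy is well known, but to our knowledge its effect on filling has not been noticed. It differs from the exponentially decaying corrections studied for planar wetting [8,9]. Our proof assumes neither Gaussian statistics nor a boundary condition at the contact lines. It uses two standard tools, exponential weights [10] and the chessboard estimate [11].

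\section*{II. The model and the result}

We measure heights from the minimum of the planar potential, in units of the bulk correlation length $\xi$. A short-distance cutoff $a$ is needed. We introduce it by making $y$ discrete, and take $a$ as the lateral unit of length. Thus $y=1,\dots,N$ is periodic, $N$ is a power of 2, and $x$ is real. Up to a constant, the Hamiltonian of Ref.[3] reads
\[
H=\frac\Sigma2\sum_y\int\d x\left[(\partial_x\ell_y)^2+(\ell_{y+1}-\ell_y)^2+g(\ell_y)^2\right]-2\Sigma\alpha\sum_y\ell_y(0), \tag{2.1}
\]
with $g(\ell)=\mu(1-e^{-\ell})$. Here $\Sigma$ is the tension times $\xi^2/k_BT$, $\mu$ is the mean-field contact angle, and all angles include a factor $a/\xi$. The binding potential is
\[
\omega(\ell)=\frac\Sigma2(g^2-\mu^2)=\frac{\Sigma\mu^2}{2}\left(e^{-2\ell}-2e^{-\ell}\right).
\]

The mean-field profile $\bar\ell(x)$ with mid-point height $m$ is even and solves $\bar\ell'=-g(\bar\ell)$ for $x>0$. With $W(\ell)=\int_0^\ell g$, its energy per unit length is
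\[
V(m)=2\Sigma[W(m)-\alpha m]=2\Sigma\left[(\mu-\alpha)m+\mu e^{-m}-\mu\right]. \tag{2.2}
\]
The minimum of $V$ moves continuously to infinity as $\alpha\to\mu$.

To include all fluctuations we use the transfer operator across the wedge, as was done for two-dimensional wedges [12]. Its generator is
\[
\hat H=\hat H_0+\sum_y\omega(\ell_y),\qquad
\hat H_0=\sum_y\left[-\frac1{2\Sigma}\frac{\partial^2}{\partial\ell_y^2}+\frac\Sigma2(\ell_{y+1}-\ell_y)^2\right].
\]
The spectrum of $\hat H_0$ starts at $Ne_N=\frac12\sum_q\hat q\le N$, where $\hat q=2|\sin(q/2)|$. The spectrum of $\hat H$ starts at
\[
E=N\left(e_N-\Sigma\Theta^2/2\right). \tag{2.3}
\]
This is Young's equation, and it defines the exact contact angle $\Theta$ for each $N$. Let $\Psi>0$ be the normalized ground state.

The planar state $\langle\cdot\rangle_\pi$ is the stationary process in $x$ with transfer operator $e^{-x(\hat H-E)}$ and density $\Psi^2$ at each $x$. The wedge state $\langle\cdot\rangle$ has the additional weight $Z^{-1}\exp(2\Sigma\alpha\sum_y\ell_y)$. From now on $\ell_y$ without an argument means $\ell_y(0)$.

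Appendix A shows that $\Psi$ exists when $\Theta>0$, that $Z<\infty$ for $0\le\alpha<\Theta$, and that $Z=\infty$ for $\alpha>\Theta$. The wedge therefore fills at $\alpha=\Theta$. We take $N\to\infty$ at a fixed value of
\[
\delta=\Sigma(\Theta^2-\alpha^2)/2>0 .
\]

\medskip\noindent{\bf Theorem.} {\it Fix $\mu>0$ and $\epsilon>0$. There is $\Sigma_0$ such that for all $\Sigma\ge\Sigma_0$ and all $0<\delta\le1$
\[
\limsup_{N\to\infty}\big\langle|\ell_y-m_\delta|\big\rangle\le\epsilon, \tag{2.4}
\]
where $m_\delta$ is the unique solution $m>2$ of}
\[
\Sigma\mu^2e^{-m}=\delta+\frac{\pi\mu^2}{96\,m^2}. \tag{2.5}
\]

The threshold $\Sigma_0$ does not depend on $\delta$. The mean height therefore stays bounded as $\delta\to0$, and the transition is first order. For $\delta=0$, Eq.(2.5) gives
\[
m_0=\ln\Sigma+2\ln\ln\Sigma+\ln(96/\pi)+o(1), \tag{2.6}
\]
which is independent of $\mu$ and hence of the cutoff.

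The proof occupies Sections III--V. We write $\Lambda=\ln\Sigma$, and $C,c$ denote positive constants depending only on $\mu$. First $\Sigma$ is taken large, and then $N$. The symbols $O$ and $o$ refer to $\Sigma\to\infty$ and are uniform in $\delta$. We shall use
\[
\hat H-E=\hat H_0+\frac\Sigma2\sum_yg(\ell_y)^2-Ne_*,\qquad e_*=e_N+\frac\Sigma2(\mu^2-\Theta^2). \tag{2.7}
\]
Clearly $e_*\ge e_N$. A trial product of centered Gaussians of variance $1/\Sigma$ gives $e_*\le C$. Hence $\Theta>0$ and
\[
0\le\Sigma(\mu-\alpha)\le C. \tag{2.8}
\]

\section*{III. The sum rule}

This section holds for any $\Sigma$ with $\Theta>0$. Following Ref.[3] we constrain the height, but we do so softly and along the whole wedge. The ensemble $(m,k)$ has the further weight $\exp[-\sum_yU(\ell_y)]$, where $U(\ell)=k(\ell-m)^2/2$. Its mid-point density is
\[
\rho=\frac{G\Psi^2}{Z(m,k)},\qquad G=\exp\sum_y[2\Sigma\alpha\ell_y-U(\ell_y)].
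\]
The constraint costs the free energy
\[
F(m,k)=-N^{-1}\ln[Z(m,k)/Z]\ \ge0 .
\]
The wedge state is the case $k=0$, $F=0$.

For a Lipschitz function $\chi$, integration by parts gives
\[
\big(\chi\Psi,(\hat H-E)\chi\Psi\big)=\frac1{2\Sigma}\int|\nabla\chi|^2\Psi^2, \tag{3.1}
\]
where $\nabla$ acts on $\ell_1,\dots,\ell_N$. The identity extends to unbounded $\chi$ by truncation when $\chi\Psi$ and $\Psi\nabla\chi$ are square integrable. Regarding $\hat q$ as a Fourier multiplier, we define
\[
\E=\frac1N\big(\sqrt\rho,\hat H_0\sqrt\rho\big)-e_N
=\frac1{8\Sigma N}\big\langle|\nabla\ln\rho+2\Sigma\hat q\ell|^2\big\rangle\ \ge0 . \tag{3.2}
\]
This quantity measures how much the mid-point line differs from a line drawn on a free interface. Now put $\chi=G^{1/2}$ in Eq.(3.1) and use $\partial_mF=-\langle U'\rangle$ and $U'^2=2kU$. The result is the exact sum rule
\[
\frac\alpha2\,\partial_mF=\delta+\E+\langle\omega\rangle-\frac k{4\Sigma}\langle U\rangle . \tag{3.3}
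\]
For $k=0$ it reads
\[
\langle-\omega(\ell_y)\rangle=\delta+\E . \tag{3.4}
\]
The mean-field equation for the height is $-\omega=\delta$. The fluctuations thus add a force $\E$ which never points upwards.

Let $S(q)$ be the structure factor of the mid-point line. The covariance of the $q$-components of $\ell$ and of $\nabla\ln\rho+2\Sigma\hat q\ell$ equals $2\Sigma\hat qS(q)-1$. The Schwarz inequality then gives
\[
\E\ge\frac1N\sum_q\frac{[1-2\Sigma\hat qS(q)]^2}{8\Sigma S(q)} . \tag{3.5}
\]
Dropping the kinetic term in Eq.(3.2) bounds the nearest-neighbor dispersion:
\[
\sigma\equiv\langle(\ell_2-\ell_1)^2\rangle\le2(\E+1)/\Sigma . \tag{3.6}
\]

Neighboring rows are coupled by the positive definite kernel $\exp[-\frac\Sigma2\int(\ell_{y+1}-\ell_y)^2\d x]$, and all other weights act on single rows. All our ensembles are therefore reflection positive across the bonds in $y$. The chessboard estimate [11] then states that, for a function $A\ge0$ of one row and a power of two $n<N$,
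\[
\Big\langle\prod_{y=1}^nA(\ell_y(\cdot))\Big\rangle\le\Big\langle\prod_{y=1}^NA(\ell_y(\cdot))\Big\rangle^{n/N}. \tag{3.7}
\]
With $n=1$ and $A=e^U$, this and Jensen's inequality give
\[
\langle e^{U(\ell_1)}\rangle\le e^F,\qquad\langle U\rangle\le F . \tag{3.8}
\]

\section*{IV. The short-distance fluctuations}

We now evaluate Eq.(3.3) in the ensemble $(m,k_0)$, uniformly for
\[
k_0=\Sigma^{9/10},\qquad m\in I=[m_-,16\Lambda],\qquad m_-=\Lambda-2\ln\Lambda .
\]
By Eq.(2.8), $|V'(m)|\le C\Lambda^2$ on $I$. Put $\eta_y(x)=\ell_y(x)-\bar\ell(x)$ and $X=\Sigma^{1/10}$. In Appendix B we prove
\[
\big\langle|\eta_y(x)|^pe^{4|\eta_y(x)|}\big\rangle\le C\Sigma^{-2p/5},\qquad |x|\le X,\quad 1\le p\le4. \tag{4.1}
\]

Let $\psi_q(x)$, $x\ge0$, be the decaying solution of the linearized equation
\[
-\psi_q''+\left[\hat q^2+\omega''(\bar\ell)/\Sigma\right]\psi_q=0,\qquad\psi_q(0)=1, \tag{4.2}
\]
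and define $\kappa(q)=-\psi_q'(0)+k_0/2\Sigma$. For $q=0$ the solution is the translational mode
\[
\psi_0=\frac{g(\bar\ell)}{g(m)}=\frac{1+e^{-\mu b}}{1+e^{\mu(x-b)}},\qquad b=\frac{\ln(e^m-1)}\mu ,
\]
so $b$ is the half-width of the meniscus. As in Ref.[3] we write $\psi_q=\varphi\psi_0$. Then
\[
\kappa(q)=\frac{k_0}{2\Sigma}+\mu e^{-m}+\min_{\varphi(0)=1}\int_0^\infty\d x\,\psi_0^2\left(\varphi'^2+\hat q^2\varphi^2\right).
\]
The minimizer lies in $[0,1]$, so $0\le\psi_q\le\psi_0\le1$. Equation (4.2) then gives $|\psi_q|+|\psi_q'|\le Ce^{-\mu(x-b)}$.

Put $b_\pm=b\pm\sqrt b$ and $\nu=Ce^{-\mu\sqrt b}$. To bound $\kappa$ from below, keep only $x<b_-$, where $\psi_0^2\ge1-\nu$. To bound it from above, take $\varphi\propto\cosh\hat q(b_+-x)$ for $x<b_+$ and constant beyond. This gives
\[
(1-\nu)\,\hat q\tanh(\hat qb_-)\le\kappa(q)\le\hat q\tanh(\hat qb_+)+\nu . \tag{4.3}
\]

Next we show that $\rho$ is nearly Gaussian. Let $\theta(x)\in[0,1]$ be a smooth even cutoff, equal to 1 for $|x|\le X-1$ and to 0 for $|x|\ge X$. Shift the field in the direction $\theta(x)\psi_q(|x|)e^{iqy}$ and integrate by parts in the functional integral. The $q$-component of $-\nabla\ln\rho$ is then the conditional mean of the variation of $H+\sum U$, given the mid-point line. In this variation we insert
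\[
\omega'(\ell)=\omega'(\bar\ell)+\omega''(\bar\ell)\eta+Q,\qquad|Q|\le C\Sigma\eta^2e^{2|\eta|}.
\]
The terms of order zero in $\eta$ give $V'(m)$ at each site. By Eq.(4.2) the linear terms give $2\Sigma\kappa(q)\eta_q(0)$, plus a contribution from $X-1\le|x|\le X$ whose coefficients are at most $C\Sigma e^{-\mu(X-b)}$. What remains is $\int\theta\psi_qQ_q\,\d x$.

Write $\|v\|^2=N^{-1}\sum_y\langle v_y^2\rangle$. Equation (4.1) gives $\|Q(x)\|\le C\Sigma^{1/5}$. The multiplier $\theta\psi_q$ and the conditional mean are both contractions in this norm. Integrating over $|x|\le X$, we obtain
\[
\nabla\ln\rho=-K\eta+r,\qquad K=2\Sigma\kappa\ge k_0,\qquad\|r\|\le C\Sigma^{3/10}, \tag{4.4}
\]
where now $\eta=\eta(0)$.

Let $B$ be a real convolution operator with multiplier $B(q)$, and put $T_B=N^{-1}\sum_q|B|^2/K$. Take the scalar product of Eq.(4.4) with $B^*BK^{-1}\eta$, average, and integrate by parts. This gives $|\,\|B\eta\|^2-T_B|\le\|B\eta\|\,\|BK^{-1}r\|$, and hence
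\[
\left|\,\|B\eta\|-T_B^{1/2}\right|\le C\Sigma^{-3/5}\max_q|B(q)| . \tag{4.5}
\]

We make three choices of $B$. The choice $B=1$ gives $\langle U\rangle\le C$. The choice $B=e^{iqy}-1$ gives the dispersion
\[
\left[\Sigma\big\langle(\ell_{y+1}-\ell_1)^2\big\rangle\right]^{1/2}=\Big[\frac1N\sum_q\frac{1-\cos qy}{\kappa(q)}\Big]^{1/2}+O(\Sigma^{-1/10}). \tag{4.6}
\]
With the Neumann kernel $q\tanh qb$ in place of $\kappa$, this dispersion becomes $(\pi\Sigma)^{-1}\ln\sinh(\pi y/2b)$ plus a cutoff constant. That is the mid-line result of Ref.[3], of which Eqs.(4.3) and (4.6) are a controlled version.

The third choice is $B=K-2\Sigma\hat q$, for which $|B|\le C\Sigma$. Equations (3.2), (4.4) and (4.5) give, for large $N$,
\[
\E^{1/2}=\left[\frac1{4\pi}\int_0^\pi\d q\left(\kappa+\frac{\hat q^2}\kappa-2\hat q\right)\right]^{1/2}+O(\Sigma^{-1/10}).
\]
When the bounds (4.3) are inserted, $\nu$ changes the integrand by at most $C\nu/(\hat q^2+\nu)$. Up to $O(\sqrt\nu)$, the square bracket therefore lies between the two values
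\[
\frac1{4\pi}\int_0^\pi\d q\,\hat q\left[\tanh(\hat qb_\pm)+\coth(\hat qb_\mp)-2\right].
\]
Substitute $q=s/b$ and use dominated convergence, with $\int_0^\infty s(\coth s-1)\d s=\pi^2/12$ and $\int_0^\infty s(1-\tanh s)\d s=\pi^2/24$. Both values equal $(1+o(1))\pi/96b^2$. Thus
\[
\E=\frac{\pi\mu^2}{96\,m^2}+o(\Lambda^{-2}). \tag{4.7}
\]

By Eq.(4.1), $\langle\omega\rangle=-\Sigma\mu^2e^{-m}+O(\Lambda^2\Sigma^{-2/5})$. The last term of Eq.(3.3) is $O(\Sigma^{-1/10})$. The sum rule becomes
\[
\frac\alpha2\,\partial_mF(m,k_0)=D(m)+o(\Lambda^{-2}),\qquad D(m)=\delta+\frac{\pi\mu^2}{96m^2}-\Sigma\mu^2e^{-m}. \tag{4.8}
\]

The function $m^2D(m)$ increases for $m>2$. Its zero $m_\delta$ lies between $\Lambda-C$ and $\Lambda+2\ln\Lambda+C$, and its slope is at least $c$ within unit distance of $m_\delta$. We may assume $\epsilon\le1$. Integrating Eq.(4.8) outwards from $m_\delta\pm\epsilon/4$, where $F\ge0$, we find
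\[
F(m,k_0)\ge f_0\equiv c\epsilon^2\Lambda^{-2}\qquad\text{for } m\in I,\ |m-m_\delta|\ge\epsilon/2 . \tag{4.9}
\]

\section*{V. The bound on the mid-point height}

Equation (4.9) exhibits a bound state. We must still exclude a better state at a much larger height, where the estimates of Section IV fail. The positivity of $\E$ suffices for this, provided the constraint is softened as the height grows. Define
\[
M_j=4\Lambda\,2^j,\quad I_j=[M_j,4M_j],\quad k_j=k_0\,2^{-3j/2},\quad\Delta_j=\Sigma^{-1/100}2^{-j/20},
\]
for those $j\ge0$ which satisfy $M_j\le N^3$.

\medskip\noindent{\it From free energies to probabilities.} Consider an ensemble $(m,k)$ with $\sigma\le C\Lambda^2/\Sigma$. Let $J$ be an interval of length at most $4M_j$ such that
\[
F(m',k_j)\ge F(m,k)+\Delta_j\qquad\text{for all } m'\in J . \tag{5.1}
\]
We claim that in this ensemble
\[
P(\ell_1\in J)\le p_j\equiv C\Lambda^2\Sigma^{-1/20}2^{-5j/4}. \tag{5.2}
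\]

Let $n$ be the smallest power of two with $n\ge\Sigma^{1/50}2^{j/10}$. For large $N$ we have $n<N$. Put $w^2=\Delta_j/4k_j$, and call a configuration flat if $\sum_{y=1}^n(\ell_y-\ell_1)^2\le nw^2$. By Markov's inequality, the configurations which are not flat have probability at most $n^2\sigma/w^2$. This is of the order stated in Eq.(5.2).

For $m'\in J$, Eq.(3.7) and $e^{-U}\le1$ give
\[
\Big\langle\exp\Big[-\frac{k_j}2\sum_{y=1}^n(\ell_y-m')^2\Big]\Big\rangle\le\left[\frac{Z(m',k_j)}{Z(m,k)}\right]^{n/N}\le e^{-n\Delta_j}.
\]
On flat configurations with $|\ell_1-m'|\le w$, the exponential is at least $e^{-2nk_jw^2}=e^{-n\Delta_j/2}$. These configurations thus have probability at most $e^{-n\Delta_j/2}$. The interval $J$ is covered by at most $1+2M_j/w$ such windows. Since $n\Delta_j\ge\Sigma^{1/100}2^{j/20}$, their total probability is much smaller than $p_j$. This proves Eq.(5.2).

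\medskip\noindent{\it The barrier persists at all heights.} Put $f_{j+1}=f_j-2\Delta_j$. Since $\sum_j\Delta_j=O(\Sigma^{-1/100})$, we have $\Delta_j\le f_0/2\le f_j<1$ for all $j$. We show by induction that
\[
F(m,k_j)\ge f_j\qquad\text{for } m\in I_j . \tag{5.3}
\]
The case $j=0$ is contained in Eq.(4.9). Assume Eq.(5.3) for $j$, and write $k=k_{j+1}$ and $F(m)=F(m,k)$.

Suppose $m\ge M_j$ and $F(m)\le1$. Then Eq.(3.8) gives $P(\ell_1\le m/2)\le e^{1-km^2/8}$, and so
\[
\langle-\omega\rangle+\frac k{4\Sigma}\langle U\rangle\le\Sigma\mu^2\left(e^{-m/2}+e^{1-km^2/8}\right)+\frac k{4\Sigma}\le\frac{k_j}\Sigma . \tag{5.4}
\]
The last step uses $e^{-M_j/2}=\Sigma^{-2^{j+1}}$ and $kM_j^2/8\ge\Sigma^{9/10}2^{j/2}$.

We first claim that $F(2M_j)\ge f_j-\Delta_j$. Suppose not, and let $m$ be the largest point not exceeding $2M_j$ at which $F'(m)\le1$. Because $F\ge0$ and $F(2M_j)<1$, this point exists and $m\ge2M_j-1$. Moreover $F(m)\le F(2M_j)<f_j-\Delta_j$.

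At this $m$, Eqs.(3.3) and (5.4) give $\E\le C$, so $\sigma\le C/\Sigma$ by Eq.(3.6). The induction hypothesis gives Eq.(5.1) with $J=I_j$, and hence $P(\ell_1\in I_j)\le p_j=o(1)$. On the other hand, $\langle U\rangle\le1$ implies
\[
P(\ell_1\notin I_j)\le\frac{2}{k(M_j-1)^2}=o(1).
\]
The two probabilities must add up to one, so the claim follows.

Now use $\E\ge0$. Equations (3.3) and (5.4) give $F'\ge-2k_j/\alpha\Sigma$ at every point of $I_{j+1}$ where $F\le1$. This interval starts at $2M_j$ and has length $6M_j$. Along it, $F$ can fall below $f_j-\Delta_j$ by at most
\[
12M_jk_j/\alpha\Sigma\le C\Lambda\Sigma^{-1/10}2^{-j/2}\le\Delta_j .
\]
This completes the induction.

\medskip\noindent{\it The unconstrained wedge.} Appendix B shows that in the wedge state
\[
P(\ell_1\le m_-)\le e^{-\mu\Lambda^2}. \tag{5.5}
\]
Hence $\langle-\omega\rangle\le C\Lambda^2$, and Eqs.(3.4) and (3.6) give $\sigma\le C\Lambda^2/\Sigma$. We may therefore apply Eq.(5.2) with $k=0$ and $F=0$. We split $\langle|\ell_1-m_\delta|\rangle$ into four parts.
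\begin{itemize}
\item Equation (3.4) implies $\langle g^2\rangle\le\mu^2$, so the negative part of $\ell_1$ has second moment at most 1. By Eq.(5.5), the heights below $m_-$ contribute $o(1)$.
\item By Eqs.(4.9) and (5.2), the heights in $I$ contribute at most $\epsilon/2+C\Lambda p_0$.
\item By Eqs.(5.3) and (5.2), the heights between $4\Lambda$ and $N^3$ contribute at most $\sum_j4M_jp_j\le C\Lambda^3\Sigma^{-1/20}$.
\item The heights above $N^3$ contribute at most $\langle\ell_1^2\rangle/N^3$. By Eq.(A.3) this vanishes as $N\to\infty$.
\end{itemize}
For large $\Sigma$ the sum is less than $\epsilon$, uniformly in $\delta$. The theorem is proved.

\section*{VI. Conclusions}

For large $\Sigma$, the standard short-range interfacial Hamiltonian has a first-order filling transition. This contradicts both mean-field theory and the one-dimensional theory [2--4], whose exponent $1/4$ is supposed to hold for every $\Sigma$. The short-distance picture of Ref.[3] is confirmed by Eq.(4.6), and it is these same fluctuations which bind the meniscus. Integrating Eq.(4.8) shows that the potential in Eq.(1.1) lacks the term $-\pi\Theta/48\ell$.

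Our threshold $\Sigma_0$ is far above the values typical of simple fluids or the Ising model. For moderate $\Sigma$ we have not proved that the transition is first order, and the next two remarks are heuristic.

First, Eqs.(3.4) and (3.5) are exact for every $\Sigma$. If the height grew as $\delta^{-1/4}$ and the meniscus had the Neumann spectrum, they would give $\langle-\omega\rangle\gtrsim\delta^{1/2}$. The height distribution of Ref.[4] gives $\langle-\omega\rangle\sim\delta$ instead. We therefore expect the exponent $1/4$ not to be asymptotic for any $\Sigma$.

Second, in the rescaled variables of Ref.[3] the missing term has the coefficient $(\pi/48)(\Theta/\alpha-1)^{-1/2}$. It diverges at the transition, but reaches unity only at $\Theta/\alpha-1\approx4\times10^{-3}$. This leaves room for an effective exponent $1/4$ in simulations [5,6].

\section*{Appendix A}

Here we locate the transition and bound the height at finite $N$. Let $\zeta=N^{-1}\sum_y\ell_y$.

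We have $-\omega\le\Sigma\mu^2\min(e^{-\ell},1/2)$. If $\zeta\ge R$ and some $\ell_y<R/2$, then $\sum_y(\ell_{y+1}-\ell_y)^2\ge R^2/4N$. On the set $\zeta\ge R$ it follows that
\[
\sum_y\omega(\ell_y)\ge-N\Sigma\mu^2e^{-R/2}-\frac{4\mu^2N^2}{R^2}\,\frac\Sigma2\sum_y(\ell_{y+1}-\ell_y)^2 .
\]
Take $R=C_{\Sigma,\delta}N$ with $C_{\Sigma,\delta}$ large. On functions supported in $\zeta\ge R$ we then have
\[
\hat H\ge Ne_N\sqrt{1-4\mu^2N^2/R^2}-N\Sigma\mu^2e^{-R/2}\ge N(e_N-\delta/2). \tag{A.1}
\]
The potential is confining wherever $\zeta$ is bounded above. Hence $E$ lies below the essential spectrum, and $\Psi$ exists and is unique.

Put $\chi=h(\zeta)e^{N\Sigma\alpha\min(\zeta,R')}$ in Eq.(3.1), where $h$ is nondecreasing and vanishes for $\zeta\le R$. Using Eq.(A.1) and letting $R'\to\infty$, we get
\[
\frac{N\delta}2\int h^2e^{2N\Sigma\alpha\zeta}\Psi^2\le\int\left(\alpha hh'+\frac{h'^2}{2\Sigma N}\right)e^{2N\Sigma\alpha\zeta}\Psi^2 . \tag{A.2}
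\]
The choice $h=\min[(\zeta-R)_+,1]$ shows that $Z<\infty$ for every $0\le\alpha<\Theta$, so all moments of $\zeta_+$ are finite. The choice $h=(\zeta-R)_+$ then bounds $\langle h^2\rangle$ uniformly in $N$.

Further, $\langle(\ell_1-\zeta)^2\rangle\le N^2\sigma$. Equations (3.4) and (3.6) bound both $\sigma$ and the second moment of the negative part of $\ell_1$, uniformly in $N$. Thus
\[
\langle\ell_1^2\rangle\le C'_{\Sigma,\delta}N^2 . \tag{A.3}
\]

Now let $\alpha>\Theta'>\Theta$. Let $\Omega$ be the normalized Dirichlet ground state of $\hat H_0$ in the relative coordinates $\ell_y-\zeta$, in a ball of radius $R$. Choose $R$ so large that its energy is below $E+N\Sigma\Theta'^2/2$. Define $u(\zeta)=\int\Omega\Psi>0$, the integral being over this ball.

For $\zeta\ge R$ all $\omega(\ell_y)\le0$ in the ball, and Green's formula gives $u''\le\gamma^2u$ with $\gamma=N\Sigma\Theta'$. Then $e^{-\gamma\zeta}(u'+\gamma u)$ is nonincreasing. It cannot become negative, because $u$ would then change sign. Hence $ue^{\gamma\zeta}$ is nondecreasing, and $Z\ge{\rm const}\int u^2e^{2N\Sigma\alpha\zeta}\d\zeta=\infty$.

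\section*{Appendix B}

Here we prove Eqs.(4.1) and (5.5).

\medskip\noindent{\it Decay of $\Psi$.} For $\lambda>0$ let $W_\lambda=\min(W,\lambda)$ and $\chi_\lambda=\exp[\Sigma\sum_yW_\lambda(\ell_y)]$. In the measure proportional to $\chi_\lambda^2\Psi^2$, Eqs.(3.1) and (2.7) give
\[
\frac\Sigma2\big\langle g^2\,1_{W>\lambda}\big\rangle\le e_* .
\]
Since $g^2\ge c\min(W,1)$, we obtain
\[
N^{-1}\partial_\lambda\ln\|\chi_\lambda\Psi\|_2^2=2\Sigma P(W>\lambda)\le\min[2\Sigma,\,C(1+1/\lambda)],
\]
where $\|\cdot\|_2$ is the norm of $L^2(\mathbb R^N)$. Integration from $\lambda=0$ yields
\[
\|\chi_\lambda\Psi\|_2^2\le e^{CN(\Lambda+\lambda)}. \tag{B.1}
\]
By Eq.(3.7), the planar state then satisfies $P(W\ge\lambda)\le e^{C\Lambda-\Sigma\lambda}$. As $\ell^2\le C(W+W^2)$, it follows that $\langle\ell^2\rangle_\pi\le C\Lambda/\Sigma$.

\medskip\noindent{\it A lower bound on the partition function.} The energy of $\Psi$ is stationary under uniform shifts of the heights, so $\langle\omega'\rangle_\pi=0$. This means $\langle e^{-\ell}\rangle_\pi=\langle e^{-2\ell}\rangle_\pi\equiv\beta$. The Schwarz and Jensen inequalities give $\beta\le1$ and $\langle\ell\rangle_\pi\ge0$.

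In $Z(m,k_0)=\langle G\rangle_\pi$ shift the field by $\bar\ell$. (Truncate $\bar\ell$ at large $|x|$ first and remove the truncation at the end.) The mean change of the planar Hamiltonian per row is
\[
\frac\Sigma2\int\d x\left[\bar\ell'^2+\beta g(\bar\ell)^2\right]\le2\Sigma W(m).
\]
Jensen's inequality now gives, for $m\in I$,
\[
Z\ge Z(m,k_0)\ge e^{-N[V(m)+C\Lambda]}. \tag{B.2}
\]

\medskip\noindent{\it Proof of Eq.(5.5).} Take $\lambda=\mu\Lambda\ge W(m_-)$. For all $\ell\le m_-$ we have $\alpha\ell-W_\lambda(\ell)\le\mu(1-e^{-m_-})$. Also $-V(\Lambda)\ge2\Sigma\mu-C\Lambda$ by Eq.(2.8). Equations (3.7), (B.1) and (B.2) with $m=\Lambda$ give
\[
P(\ell_1\le m_-)\le P(\text{all }\ell_y\le m_-)^{1/N}\le\exp\left(C\Lambda-2\Sigma\mu e^{-m_-}\right).
\]
Since $\Sigma e^{-m_-}=\Lambda^2$, Eq.(5.5) follows.

\medskip\noindent{\it Proof of Eq.(4.1).} Take $t=\Sigma^{1/2}$ and $\lambda=C_1\Sigma^{1/10}$, with $C_1$ fixed below. For $x\ge0$ put
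\[
\phi_x=\sum_y\left[t|\ell_y-\bar\ell(x)|-\Sigma W_\lambda(\ell_y)\right],\qquad v_x=e^{\phi_x}e^{-x(\hat H-E)}G\Psi .
\]
The absolute value may be truncated at a large number, which is sent to infinity at the end; the bounds below are unaffected. By the definition of the ensemble,
\[
Z(m,k_0)\big\langle e^{t\sum_y|\eta_y(x)|}\big\rangle=(\chi_\lambda\Psi,v_x). \tag{B.3}
\]
Integration by parts, Eq.(2.7) and $\hat H_0\ge0$ give
\[
\partial_x\ln\|v_x\|_2\le Ne_*+\sup\Big[\partial_x\phi_x+\frac{|\nabla\phi_x|^2}{2\Sigma}-\frac\Sigma2\sum_yg(\ell_y)^2\Big].
\]
A site with $W<\lambda$ contributes $1/2-t|g(\ell_y)-g(\bar\ell)|$ to the bracket, because $g$ is increasing. A site with $W>\lambda$ contributes at most $1/2+t\mu-c\Sigma$. Both are at most $1/2$, so $\|v_x\|_2\le e^{CNx}\|v_0\|_2$.

Moreover $\|v_0\|_2\le e^{N\Gamma}\|\chi_\lambda\Psi\|_2$, where
\[
\Gamma=\sup_\ell\left[2\Sigma(\alpha\ell-W_\lambda)-U+t|\ell-m|\right].
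\]
Where $W\le\lambda$, the convexity of $V$ bounds this bracket by
\[
-V(m)+(t+|V'(m)|)^2/2k_0\le-V(m)+C\Sigma^{1/10}.
\]
Elsewhere the bracket is at most $2\Sigma(\alpha m-\lambda)+(t+2\Sigma\mu)^2/2k_0$. This is below $-V(m)$ if $C_1$ is large enough.

For $x\le X$, Eqs.(B.1)--(B.3) now bound the average in Eq.(B.3) by $\exp(CN\Sigma^{1/10})$. By Eq.(3.7),
\[
\big\langle\exp\big(\Sigma^{1/2}|\eta_1(x)|\big)\big\rangle\le\exp\big(C\Sigma^{1/10}\big).
\]
Hence $P\big(|\eta_1(x)|>(C+s)\Sigma^{-2/5}\big)\le\exp(-s\Sigma^{1/10})$ for all $s>0$. Together with the symmetry $x\to-x$, this gives Eq.(4.1).

\end{document}
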